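# Positive and Lorentz-Covariant Generalized Parton Distributions at Any Skewness in Light-Front Holographic QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light-front holographic QCD expresses the generalized parton distributions at zero skewness through one universal function $w(x)$. We extend them to all values of the skewness without a new parameter. The extension obeys polynomiality exactly, satisfies the complete set of positivity bounds for the pion and the unpolarized nucleon, and is continuous and nonzero at $x=\xi$. It keeps the moving $\rho$ trajectory and the counting rules in all generalized form factors. This solves the problem of implementing a $t$-dependent Regge trajectory with positivity built in. The residue at the $\rho$ pole is the holographic distribution amplitude $\sqrt{z(1-z)}$.

## INTRODUCTION

Generalized parton distributions (GPDs) [1,2] give spatial images of hadrons when the skewness $\xi$ vanishes [3]. Hard exclusive reactions, however, take place at $\xi\neq0$, and at leading order their absorptive parts measure the cross-over line $x=\xi$. Two principles restrict the passage between these regimes. Lorentz covariance makes the Mellin moments polynomials in $\xi$, and positivity of the Hilbert-space norm imposes infinitely many inequalities [4].

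Factorized double distributions [5,6] and parametrizations of conformal moments [7,8] accommodate Regge behavior and polynomiality, but do not guarantee positivity. Overlaps of light-front wave functions (LFWFs) [9] are positive, and can be continued covariantly to $|x|<|\xi|$ [10–12]. Pobylitsa gave general families of solutions to both constraints [13], without matching them to a prescribed $x$- and $t$-dependence. The pion models of Ref. [14] satisfy both constraints, but they rest on factorized LFWFs and vanish at $x=\xi$ at the input scale. A fixed Regge intercept can be generated by integrating over a spectator mass [15]. The implementation of a $t$-dependent trajectory with positivity holding by construction was identified as unsolved by Müller [16], and we know of no later solution.

In light-front holographic QCD (LFHQCD) [17] such a trajectory is essential. De Téramond *et al.* [18] showed that it determines the zero-skewness GPDs up to a function $w(x)$, and described the pion and nucleon quark distributions with a one-parameter choice of $w$. The method was later applied to polarized and gluon distributions [19], again at $\xi=0$. Treatments of skewness in LFHQCD have used overlaps or a double-distribution ansatz [12,20]. As shown below, the overlap of the effective LFWFs of Ref. [18] is infinite at $x=\xi$.

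Here we construct GPDs at all $\xi$ that reduce exactly to those of Ref. [18] and combine positivity, polynomiality and the moving trajectory. The new ingredient is an explicit positive kernel for the region $x\ge|\xi|$. For its continuation we use Müller's contour formula [12], and we prove the estimates that make it valid for this Regge-singular kernel.

## SKEWED GPDs IN LFHQCD

For a Fock component of twist $\tau\ge2$, the result of Ref. [18] is $H_\tau(x,0,t)=q_\tau(x)e^{tf(x)}$, with

$$q_\tau=\frac{1}{N_\tau}(1-w)^{\tau-2}w^{-1/2}w',\qquad f=\alpha'\log\frac1w. \tag{1}$$

Here $N_\tau=B(\tau-1,\frac12)$, $\alpha'=1/4\lambda$ with $\sqrt\lambda=0.548$ GeV, and $w$ increases from $w(0)=0$ to $w(1)=1$. The form factor is

$$F_\tau(t)=\frac{1}{N_\tau}B\big(\tau-1,1-\alpha(t)\big),\qquad \alpha(t)=\tfrac12+\alpha't . \tag{2}$$

The measured quark distributions are described by

$$w(x)=x^{1-x}e^{-a(1-x)^2},\qquad a=0.531\pm0.037 . \tag{3}$$

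For $x\ge|\xi|$ the initial and final momentum fractions of the quark and of the spectators are

$$x_\pm=\frac{x\pm\xi}{1\pm\xi},\qquad y_\pm=1-x_\pm=\frac{1-x}{1\pm\xi}.$$

For a hadron of mass $M$ the largest physical value of $t$ is $t_0=-M^2(x_+-x_-)^2/y_+y_-$. The rescaled transverse momentum transfer $\mathbf D=(1-x)\boldsymbol\Delta_\perp/(1-\xi^2)$ obeys $\mathbf D^2=y_+y_-(t_0-t)$.

Our construction is based on the function

$$G(s)=\int_0^\pi\frac{d\varphi}{s+\sin\varphi}=\frac{2}{\sqrt{1-s^2}}\log\frac{1+\sqrt{1-s^2}}{s}. \tag{4}$$

It decreases from $\infty$ to $0$ on the positive axis. Each $w$ therefore defines a unique variable $s(x)>0$ through

$$G\big(s(x)\big)=g(x)\equiv-\frac{\log w(x)}{(1-x)^2}. \tag{5}$$

With $U_\tau(x)=\sqrt{s(x)q_\tau(x)}$ and $S=\frac12[s(x_+)+s(x_-)]$, we define the GPD for $x\ge|\xi|$ as

$$\boxed{K_\tau(x_+,x_-;t)=\frac{U_\tau(x_+)U_\tau(x_-)}{S}\exp\big[\alpha'(t-t_0)\,y_+y_-\,G(S)\big].} \tag{6}$$

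At $\xi=0$ this is $q_\tau e^{tf}$, so all zero-skewness results of Ref. [18] are retained. For arbitrary $x<1$ we set $\eta_\pm=(x\pm\xi)/(1-x)$ and

$$H_\tau(x,\xi,t)=\int_{-\infty}^{\infty}\frac{d\sigma}{2\pi}\,\frac{K_\tau(\hat x_+,\hat x_-;t)}{(1-i\sigma)(1-x+i\sigma x)},\qquad \hat x_\pm=\frac{i\sigma\eta_\pm}{1+i\sigma\eta_\pm}. \tag{7}$$

Inside $K_\tau$, the quantities $y_\pm$, $S$ and $t_0$ are always evaluated at its arguments.

The points $\hat x_\pm$ lie on the boundary of the disk $\mathbb D=\{|x-\frac12|\le\frac12\}$. Equation (7) thus requires $w$ at complex $x$. We call $w$ *admissible* if:

(a) $g$ is analytic near $\mathbb D\setminus\{0\}$ and maps this set into $\Omega=G(\{\mathrm{Re}\,s>0\})$;

(b) near $x=0$, $w/x$ is an analytic function of the two variables $x$ and $x\log x$, nonzero at the origin;

(c) $1-w$ and $w'$ vanish in $\mathbb D$ only at $x=1$.

We shall prove that Eq. (3) is admissible for $0\le a\le4$, and that every admissible $w$ gives the following properties, for $\tau\ge2$, any $M$, $|\xi|<1$ and $t\le0$.

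1. *Positivity.* $H_\tau$ satisfies all positivity bounds for a spin-0 target.
2. *Support and continuity.* $H_\tau$ equals $K_\tau$ for $x\ge|\xi|$ and vanishes for $x\le-|\xi|$. For $\xi\ne0$ it is continuous in $x$, and Hölder continuous at $x=\pm\xi$.
3. *Polynomiality.* For all $n\ge0$,
$$\int_{-1}^1dx\,x^nH_\tau(x,\xi,t)=\sum_{k\le n,\ k\ \mathrm{even}}A_{nk}(t)\,\xi^k,\qquad A_{00}=F_\tau. \tag{8}$$
4. *Regge poles.* Each $A_{nk}$ continues to a meromorphic function of $t$, with poles only where $\alpha(t)$ is an integer not smaller than $n-k+1$.
5. *Counting rule.* $A_{nk}(-Q^2)=O(Q^{2-2\tau})$ at large $Q^2$.

### Positivity

For a spin-0 target, the complete set of bounds [4] states that

$$P_b(x_+,x_-)=\int\frac{d^2\mathbf D}{(2\pi)^2}\,e^{i\mathbf D\cdot\mathbf b}\,H(x,\xi,t) \tag{9}$$

is a positive semidefinite kernel on $0<x_\pm<1$ for every $\mathbf b$. This is the kernel (A9) of Ref. [13], up to a constant and the immaterial factor $(y_+y_-)^2$. Equation (6) is Gaussian in $\mathbf D$, so

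$$P_b=\frac\lambda\pi\,U_\tau(x_+)U_\tau(x_-)\,\Psi_b(S),\qquad \Psi_b(S)=\frac{e^{-\lambda b^2/G(S)}}{S\,G(S)}. \tag{10}$$

By Eq. (4), $sG(s)$ has a positive imaginary part in the upper half-plane. It is analytic and nonzero outside $[-1,0]$ and tends to $\pi$ at infinity. The Herglotz–Nevanlinna representation [21] of its reciprocal is therefore

$$\frac1{sG(s)}=\frac1\pi+\int_0^1\frac{dh(p)}{s+p},$$

where $h$ is a positive measure of finite mass $h_0$. Multiplying by $s$ gives $1/G$, and hence

$$\Psi_b(S)=\left[\frac1\pi+\int\frac{dh(p)}{S+p}\right]e^{-\lambda b^2(h_0+S/\pi)}\exp\left[\lambda b^2\int\frac{p\,dh(p)}{S+p}\right].$$

The functions $1$, $1/(S+p)$ and $e^{-\lambda b^2S/\pi}$ are Laplace transforms of positive measures. This property survives products and convergent sums with positive coefficients. Expanding the last exponential, we obtain $\Psi_b(S)=\int_0^\infty d\nu_b(v)\,e^{-2vS}$ with $\nu_b\ge0$. Since $2S=s(x_+)+s(x_-)$,

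$$P_b(x_+,x_-)=\frac\lambda\pi\int_0^\infty d\nu_b(v)\,\psi_v(x_+)\psi_v(x_-),\qquad \psi_v(x)=U_\tau(x)e^{-vs(x)}. \tag{11}$$

This kernel is positive semidefinite, which proves property 1. The argument used only $q_\tau\ge0$ and $f>0$.

### Analytic Continuation

The map $G$ is one-to-one on $\mathrm{Re}\,s>0$. Indeed, $\mathrm{Im}\,G$ and $\mathrm{Im}\,s$ have opposite signs, so two points with the same image are both real or lie in the same quadrant. Their difference quotient

$$\frac{G(s_2)-G(s_1)}{s_1-s_2}=\int_0^\pi\frac{d\varphi}{(s_1+\sin\varphi)(s_2+\sin\varphi)}$$

cannot vanish, because the integrand is positive or has an imaginary part of fixed sign. Condition (a) thus continues $s(x)$ to $\mathbb D\setminus\{0\}$, with $\mathrm{Re}\,s>0$.

The boundary of $\Omega$ lies on the curve

$$G(\pm i/\sinh\vartheta)=(2\vartheta\mp i\pi)\tanh\vartheta,\qquad\vartheta\ge0.$$

Points of this curve with $|\mathrm{Im}\,G|\le\pi/2$ have $\tanh\vartheta\le\frac12$, and so $\mathrm{Re}\,G<0.55$. The half-strip $\mathrm{Re}\,G\ge1$, $|\mathrm{Im}\,G|\le\pi/2$ is connected, meets $\Omega$ and avoids its boundary. It therefore lies in $\Omega$.

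We can now check the ansatz (3), for which

$$g(x)=a-\frac{\log x}{1-x}=a+\int_0^\infty\frac{dp}{(1+p)(x+p)}.$$

On $\mathbb D$ we have $|x|^2\le\mathrm{Re}\,x\le1$, which implies $\mathrm{Re}\,(x+p)^{-1}\ge(1+p)^{-1}$. Hence $\mathrm{Re}\,g\ge1+a$. Also

$$|\mathrm{Im}\,g|\le\int_0^\infty dp\,\frac{|\mathrm{Im}\,x|}{|x+p|^2}=|\arg x|\le\frac\pi2,$$

so (a) holds. Condition (b) follows from $w/x=\exp[-x\log x-a(1-x)^2]$. For (c), note that $w'/w=(1-x)[g+a+1/x]$, where the bracket has a positive real part. Finally, $|\mathrm{Im}\log w|\le a+\pi/2+1/e<2\pi$ for $a\le4$. Thus $w=1$ requires $(1-x)^2g=0$, that is, $x=1$.

We next bound $K_\tau$ for a general admissible $w$. Below, $C$ and $c$ denote positive constants.

Apart from the term $\log s^2$, Eq. (4) is analytic in $s^2$ near zero. Putting $s^2=4xe^\ell$ turns Eq. (5) into $\ell=\log w'(0)+\cdots$. The omitted terms are analytic in $(x,x\log x,\ell)$ and vanish with the first two variables. By the implicit function theorem, $s/\sqrt x$ is analytic in $(x,x\log x)$, and

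$$s(x)\simeq2\sqrt{w'(0)\,x},\qquad U_\tau(0)^2=2w'(0)/N_\tau. \tag{12}$$

By (a) and (c), $U_\tau/(1-x)^{\tau-3/2}$ is analytic and nonzero on $\mathbb D\setminus\{0\}$. Near the origin it is analytic in $(x,x\log x)$. In particular, $s$ and $U_\tau$ are Hölder continuous on $\mathbb D$ with exponent $\frac12$.

Since $|\arg\sqrt x|\le\pi/4$ on $\mathbb D$, Eq. (12) and compactness give $c|x|^{1/2}\le\mathrm{Re}\,s\le|s|\le C|x|^{1/2}$. The two terms of $S$ therefore cannot cancel. With $R=|x_+|+|x_-|$, we find that $|S|$ is comparable to $R^{1/2}$ and that $G(S)+\log R$ is bounded. Using $(t-t_0)y_+y_-=t+O(R)$, we obtain at fixed $t$

$$|K_\tau(x_+,x_-;t)|\le C\,|y_+y_-|^{\tau-3/2}R^{-\alpha(t)}\quad\text{on }\mathbb D\times\mathbb D. \tag{13}$$

For $t\le0$ the right side is at most $C|y_+y_-|^{1/2}R^{-1/2}$. On the contour of Eq. (7) we have $|\hat x_\pm|=|\sigma\eta_\pm||1-\hat x_\pm|$, and so

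$$|y_+y_-|^{1/2}R^{-1/2}\le\left[\frac{1-x}{|\sigma|(|x|+|\xi|)}\right]^{1/2}. \tag{14}$$

The integral (7) converges absolutely, with

$$|H_\tau(x,\xi,t)|\le C\,[(1-x)(|x|+|\xi|)]^{-1/2}. \tag{15}$$

It is real and even in $\xi$. For $\xi\ne0$ it is continuous in $x$, by dominated convergence.

For $x\ge|\xi|$ both $\eta_\pm$ are nonnegative. The integrand is then analytic for $\mathrm{Re}(i\sigma)>0$ except for the pole at $i\sigma=1$, whose residue gives $K_\tau(x_+,x_-;t)$. For $x\le-|\xi|$ it is analytic in the opposite half-plane, and the integral vanishes.

Near $x=\pm\xi\neq0$, $R$ is comparable to $\min(1,|\sigma|)$. A shift $\delta x$ moves $\hat x_\pm$ by at most $C|\sigma\delta x|$, and hence changes $s$ and $U_\tau$ by at most $C|\sigma\delta x|^{1/2}$. Equations (6) and (14) then give

$$|\delta K_\tau|\le\frac{C}{|\sigma|^{1/2}}\min\big\{1,(1+|\sigma|)|\delta x|^{1/2}\big\}\le C\,\frac{(1+|\sigma|)^{1/4}}{|\sigma|^{1/2}}\,|\delta x|^{1/8}.$$

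This is integrable in Eq. (7), so $H_\tau$ is Hölder continuous there. Property 2 follows, and the leading-order Compton form factors are finite.

### Polynomiality

Let $\widetilde K=2y_+y_-K_\tau/(y_++y_-)$. Equation (7) then reads

$$(1-x)H_\tau=\int\frac{d\sigma}{2\pi}\,\frac{\widetilde K(\hat x_+,\hat x_-)}{1-i\sigma}. \tag{16}$$

First replace $\widetilde K$ by a monomial $y_+^{j_+}y_-^{j_-}$ with $j_\pm\ge\frac12$. On the contour $y_\pm=(1+i\sigma\eta_\pm)^{-1}$. As in the Laplace-transform method of Refs. [12,13], we use

$$(1+i\sigma\eta)^{-j}=\int_0^\infty\frac{dp\,p^{j-1}}{\Gamma(j)}e^{-p(1+i\sigma\eta)},\qquad\int\frac{d\sigma}{2\pi}\frac{e^{-i\sigma T}}{1-i\sigma}=\theta(T)e^{-T},$$

with $T=p_+\eta_++p_-\eta_-$. Set $p_\pm=\Lambda\beta_\pm$, where $\Lambda=p_++p_-+T$, and integrate over $\Lambda$. The result is the double-distribution representation

$$H=\int_{\substack{\beta_\pm>0\\ \beta_++\beta_-<1}}d\beta_+d\beta_-\,\frac{\beta_+^{j_+-1}\beta_-^{j_--1}}{B(j_+,j_-)}\;\delta\big(1-x-\beta_+(1+\xi)-\beta_-(1-\xi)\big). \tag{17}$$

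Its $n$th moment is a polynomial in $\xi$ of degree at most $n$.

To pass to the actual kernel, put $Z=\widetilde K/(y_+y_-)^{1/2}$. Since $\mathrm{Re}(1/y_\pm)\ge1$, this function is analytic inside $\mathbb D\times\mathbb D$ and obeys $|Z|\le CR^{-1/2}$. Replace its arguments by $\epsilon/2+(1-\epsilon)x_\pm$, with $\epsilon$ small. This reduces $R$ by at most a factor $1-\epsilon$, because $\mathrm{Re}\,x_\pm\ge0$. The new function is analytic in a larger bidisk, so a Taylor polynomial $Z_\epsilon$ approximates it to within $\epsilon$ on $\mathbb D\times\mathbb D$.

The polynomials $Z_\epsilon$ obey $|Z_\epsilon|\le CR^{-1/2}$ uniformly in $\epsilon$, and tend to $Z$ on the contour for $\sigma\neq0$. Each $(y_+y_-)^{1/2}Z_\epsilon$ is a finite sum of the monomials treated above. Equation (14) supplies a majorant that is integrable in both $\sigma$ and $x$, so the moments converge at every $\xi$. A pointwise limit of polynomials of degree at most $n$ is again such a polynomial. This proves Eq. (8), and $A_{00}=F_\tau$ follows by setting $\xi=0$.

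### Regge Behavior and Counting Rules

For $0<x<1$ and complex $|\xi|\le x/4$ we have $|x_\pm-x|\le x(1-x)/3$. Thus $H_\tau$ is analytic in $\xi$ there and bounded by $Cx^{-1/2}$. For $x>8|\xi|$ it differs from its Taylor polynomial of order $n$ by at most $C|\xi/x|^{n+1}x^{-1/2}$. This remainder contributes $O(|\xi|^{n+1/2})$ to the $n$th moment. By Eq. (15) and Cauchy's estimates, the region $x<8|\xi|$ contributes at the same order. Two polynomials of degree at most $n$ that differ by $O(|\xi|^{n+1/2})$ coincide. We thus obtain the moment formula of Refs. [12,22],

$$A_{nk}(t)=\int_0^1dx\,x^{n-k}\oint\frac{d\omega}{2\pi i\,\omega^{k+1}}\,H_\tau(x,\omega x,t), \tag{18}$$

where the contour is a small circle around $\omega=0$.

At small $x$, the analysis leading to Eq. (12) shows that $U_\tau(x_\pm)$, $S/\sqrt x$ and $G(S)+\log x$ are analytic in $(x,x\log x,\omega)$. Hence $x^{\alpha(t)}H_\tau(x,\omega x,t)$ is analytic in these variables and entire in $t$. Its value at the origin gives

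$$H_\tau(x,\xi,t)\simeq\frac{w'(0)^{1-\alpha(t)}}{N_\tau}\left[\frac{x+\sqrt{x^2-\xi^2}}{2}\right]^{-\alpha(t)}. \tag{19}$$

By Eq. (12), this limit holds throughout $|\xi|\le x\to0$.

The singularities of Eq. (18) come from terms $x^{n-k+j-\alpha(t)}\log^lx$ with integers $0\le l\le j$. They are poles at $\alpha(t)=n-k+1+j$, which proves property 4. All of them lie at the masses $M_i^2=4\lambda(i+\frac12)$ of the $\rho$ family, and there are no cuts. The leading pole is simple. The higher ones need not be, as is already the case at $\xi=0$ for the ansatz (3).

Only the coefficients $A_{nn}$ contain the $\rho$ pole $\alpha(t)=1$. By Eq. (19), their residues are generated by

$$\frac{2}{1+\sqrt{1-\omega^2}}=\int_0^1dz\,\frac{\phi(z)}{1-\omega(2z-1)},\qquad\phi(z)=\frac8\pi\sqrt{z(1-z)}. \tag{20}$$

They are therefore the moments of a distribution amplitude $\phi(z)$, with $z=\frac12(1+x/\xi)$. Its shape does not depend on $w$, $\tau$ or $M$, and it is the one given by the holographic meson ground state for massless quarks [17,23].

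At large $Q^2=-t$ we use $y_+y_-=(1-x)^2/(1-\omega^2x^2)$. The difference $G(S)/(1-\omega^2x^2)-g(x)$ extends continuously to $0\le x\le1$, $|\omega|\le\frac14$, and vanishes at $\omega=0$. Moreover, $g$ has a positive lower bound. On a sufficiently small circle in $\omega$, Eq. (13) at $t=0$ then gives

$$|H_\tau(x,\omega x,-Q^2)|\le C\,x^{-1/2}(1-x)^{2\tau-3}e^{-cQ^2(1-x)^2},$$

with constants independent of $Q^2$. Integration in Eq. (18) yields property 5.

### Nucleon GPDs

#### *Helicity Non-Flip Distributions*

For an unpolarized nucleon, positivity applies to the non-flip amplitude $\sqrt{1-\xi^2}\,[H-\xi^2E/(1-\xi^2)]$ [2,4]. For $x\ge|\xi|$ we define

$$E^q=\chi_q\big[(1-\gamma_q)K_4+\gamma_qK_6\big], \tag{21}$$

$$H^u=\tfrac32K_3+\tfrac12K_4+\frac{(x_+-x_-)^2}{4y_+y_-}E^u,\qquad H^d=K_4+\frac{(x_+-x_-)^2}{4y_+y_-}E^d. \tag{22}$$

The weights, the anomalous moments $\chi_q$ and the constants $\gamma_q$ are those of Ref. [18]. Each expression is continued to $x<|\xi|$ by Eq. (7).

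The factor multiplying $E^q$ in Eq. (22) equals $\xi^2/(1-\xi^2)$, so it drops out at $\xi=0$. Because $E^q$ has twist at least four, the added term still obeys the bound $C|y_+y_-|^{1/2}R^{-1/2}$ and has the required Hölder and small-$x$ behavior. The proofs of properties 2–5 therefore apply to $H^q$ and $E^q$. Their lowest moments are the Dirac and Pauli form factors of Ref. [18].

The non-flip amplitude is now a positive combination of $K_3$ and $K_4$, multiplied by

$$\sqrt{1-\xi^2}=2\sqrt{y_+y_-}\int_0^\infty dp\,e^{-py_+}e^{-py_-}.$$

A product of positive semidefinite kernels is positive semidefinite. All bounds for the unpolarized nucleon hence hold, with $E^q$ included.

#### *Helicity-Flip Distributions*

The result does not extend to a transversely polarized nucleon, and the obstruction lies in the input. At $\xi=0$, positivity requires $|\partial_bE(x,b)|\le2MH(x,b)$ in impact space [24]. If $H=q\,e^{tf}$ and $E=e_q\,e^{tf}$ share one profile, the ratio of the two sides is $b|e_q|/(4Mfq)$, which exceeds one at large $b$. Unless an antiquark distribution is added, no extension of the helicity-flip GPDs of Ref. [18] can satisfy this bound. A narrower profile for $E$, as in Ref. [25], would be needed.

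### Pion GPD

For the pion, $H^{u,\bar d}=(1-\gamma)H_2+\gamma H_4$ with $\gamma=0.125$ [18]. Both weights are positive, so all five properties hold without qualification. On the cross-over line, Eqs. (6) and (12) give

$$H_\tau(\xi,\xi,t)=\left[\frac{8w'(0)\,q_\tau(X)}{N_\tau\,s(X)}\right]^{1/2}\exp\Big[\alpha'(t-t_0)(1-X)\,G\big(\tfrac12s(X)\big)\Big], \tag{23}$$

where $X=2\xi/(1+\xi)$, and $w'(0)=e^{-a}$ for the ansatz (3). This fixes the valence contribution to the imaginary part of the leading-order Compton amplitude at the input scale. At small $\xi$,

$$\frac{H_\tau(\xi,\xi,t)}{H_\tau(\xi,0,t)}\longrightarrow2^{\alpha(t)} \tag{24}$$

for every twist and every admissible $w$. The limit is $\sqrt2$ at $t=0$.

## Effective LFWFs

Reference [18] represents each $H_\tau(x,0,t)$ by a single Gaussian wave function, $\psi=8\pi\sqrt{\alpha'gq_\tau}\,e^{-2\alpha'g\mathbf k_\perp^2}$. With $g_\pm=g(x_\pm)$, its overlap at nonzero skewness is

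$$\sqrt{q_\tau(x_+)q_\tau(x_-)}\;\frac{2\sqrt{g_+g_-}}{g_++g_-}\exp\left[-\frac{2\alpha'g_+g_-}{g_++g_-}\mathbf D^2\right]. \tag{25}$$

This diverges like $x_-^{-1/4}/\sqrt{\log(1/x_-)}$ as $x\to\xi$, and does not give a finite Compton amplitude.

No finite set of effective wave functions removes the divergence from the kernel (9). Suppose that $P_b=\sum_{i=1}^N\psi_i(x_+)\psi_i^*(x_-)$ at some $b$, with linearly independent $\psi_i$. We can choose $N$ values of $x_+$ for which the matrix $\psi_i(x_+)$ is invertible. If $P_b$ stayed bounded at these values as $x_-\to0$, every $\psi_i$ would stay bounded. This contradicts $P_b(x,x)\sim x^{-1/2}/\log(1/x)$, which follows from Eq. (1).

Equation (11) provides the infinite family that is needed. Its label $v$ plays a role like that of the spectator mass in Ref. [15]. The dependence of the weight $\nu_b$ on the transverse separation produces the slope of the trajectory.

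## CONCLUSION AND OUTLOOK

Equations (6) and (7) extend the universal GPDs of LFHQCD from the line $\xi=0$ to the whole $(x,\xi)$ domain. They leave the quark distributions and form factors of Ref. [18] unchanged. They combine exact polynomiality, positivity for the pion and the unpolarized nucleon, a linear Regge trajectory, the counting rules and a finite, nonzero cross-over line. Three features of $G$ are responsible: its positive spectral representation gives positivity, its dependence on $s^2$ near the origin keeps the poles at the $\rho$-family masses, and the relation $s\propto\sqrt x$ gives the holographic distribution amplitude.

We have proved existence, not uniqueness. The choice of $G$ is not derived from the holographic Hamiltonian, so Eqs. (20), (23) and (24) are properties of this particular extension. A $D$-term [26] may be added freely, and we have not imposed the soft-pion theorem. We have also made no comparison with exclusive data, which requires QCD evolution and sea-quark and gluon distributions. The main remaining theoretical step is a helicity-flip distribution that satisfies the bounds for a transversely polarized nucleon.
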